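\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\title[Index and transversality without spectral flow]
  {Perturbed closed geodesics without spectral flow: Index and Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SMC}{{\mathcal S}}
\newcommand{\VMC}{{\mathcal V}}
\newcommand{\CZ}{\mu_{CZ}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
  Weber's index theorem says that the Conley-Zehnder index of a nondegenerate
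  perturbed closed geodesic is minus its Morse index, plus $1$ if the loop
  reverses orientation. We derive it from three basic properties of the
  Conley-Zehnder index: homotopy invariance, additivity and normalization.
  After adding one degree of freedom for each negative eigenvalue, the Jacobi
  equation can be deformed explicitly into a positive one without ever becoming
  degenerate, so there are no crossings to count. We also prove the accompanying
  transversality theorem from the finite dimensional Sard theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $M$ be a closed Riemannian manifold of dimension $n\ge1$, orientable or not,
and let $S^1=\R/\Z$. A potential $V\in C^\infty(S^1\times M,\R)$ defines the
classical action
$$
  \SMC_V(x)=\int_0^1\Bigl(\tfrac12|\dot x|^2-V_t(x)\Bigr)\,dt
$$
of a loop $x:S^1\to M$. Its critical points, the \emph{perturbed closed
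geodesics}, are the $1$-periodic solutions of
\begin{equation}\label{eq:newton}
  -\n_t\dot x-\n V_t(x)=0 .
\end{equation}
We write $\Crit^a(V)$ for the set of those with $\SMC_V(x)\le a$. The Hessian at
a critical point is the Jacobi operator
$$
  A_x\xi=-\n_t\n_t\xi-R(\xi,\dot x)\dot x-\n_\xi\n V_t(x),
$$
which is selfadjoint in $L^2(S^1,x^*TM)$ with domain $W^{2,2}$. One calls $x$
\emph{nondegenerate} if $A_x$ is injective or, equivalently, surjective.
Let $\VMC^a_{reg}$ consist of the potentials for which all of $\Crit^a(V)$ is
nondegenerate, and $\VMC_{reg}$ of those for which all critical points are.
The two theorems below are the main results of Weber's paper \cite{We02}.

\begin{thm}[Transversality]\label{thm:transversality}
  In $C^\infty(S^1\times M,\R)$ with the $C^\infty$-topology,
  i) each set $\VMC^a_{reg}$, $a\in\R$, is open and dense, and
  ii) the set $\VMC_{reg}$ is residual, hence dense.
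\end{thm}

The \emph{Morse index} $\Ind(x)$ is the total multiplicity of the negative
spectrum of $A_x$. The lift $z_x=(x,\langle\dot x,\cdot\rangle)$ is a
$1$-periodic orbit of the Hamiltonian $\frac12|y|^2+V_t(x)$ on $T^*M$. If $x$ is
nondegenerate, this orbit has a Conley-Zehnder index $\CZ(z_x)$, see
definition~\ref{def:CZ}. Put $\sigma(x)=0$ if the bundle $x^*TM\to S^1$ is
trivial and $\sigma(x)=1$ if it is not.

\begin{thm}[Index]\label{thm:index}
  Every nondegenerate perturbed closed geodesic $x$ satisfies
  $$
    \CZ(z_x)=-\Ind(x)+\sigma(x).
  $$
\end{thm}

Formulas of this kind go back to Duistermaat \cite{Du76}, see also Viterbo
\cite{Vi90}. Earlier proofs mainly follow two routes. One deforms $A_x$ to a
positive operator and matches the eigenvalues passing through zero with signed
intersections of a Lagrangian path. This is the route of \cite{Du76,We02} and,
for general boundary conditions, of \cite{Zh01,APS08}. The other compares the
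Lagrangian Hessian with a Hamiltonian one \cite{LA98,Ab03,Ma15}. It rests on the
theorem that the Conley-Zehnder index is a renormalized Morse index of the
Hamiltonian action or of a generating family.

The proof given here needs neither identification. It uses no spectral flow,
crossing forms, Lagrangian Maslov index or finite dimensional reduction.
As $\lambda$ grows from $0$, some eigenvalues $m_j$ of $A_x+\lambda$ pass through
zero. To each of them we attach a symplectic plane that contributes the opposite
eigenvalue $-m_j$, and we couple the two with strength $b$. Nondegeneracy of the
enlarged system comes down to invertibility of the matrices
$$
  \begin{pmatrix} m_j&b\\ b&-m_j\end{pmatrix}.
$$
So the Conley-Zehnder index of the enlarged system never changes, and the Morse
index appears as the number of planes attached.

The family $A_x+\lambda$ and the comparison with a positive model are taken from
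\cite{Du76,We02}. Bordering an operator by finitely many variables to make it
invertible is a classical device, see \cite{SjZ07}. In Floer theory, bordered
Hessians are studied in \cite{CF09}, and a Lagrange multiplier is given a
conjugate variable in \cite{AM18}. The contribution of this note is to carry out
the bordering by a linear Hamiltonian differential equation in such a way that
the index theorem follows from homotopy invariance. For
theorem~\ref{thm:transversality} we claim no new idea. We apply the usual
parametric transversality argument \cite[chapter 3]{Hi76} to time dependent height
functions, which avoids the Sard-Smale theorem and the passage from $C^k$ to
$C^\infty$ in \cite{We02}.

\begin{rmk}[Sign conventions]
  These agree with \cite{We02}. We use $\omega_{can}=\sum dx^i\wedge dy_i$ and
  $J_0=\left(\begin{smallmatrix}0&-\1\\ \1&0\end{smallmatrix}\right)$, so that the
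  Hamiltonian $\frac12\langle Sw,w\rangle$ generates the equation
  $\dot w=-J_0Sw$. The signature $\sign S$ is the number of positive eigenvalues
  minus the number of negative ones.
\end{rmk}

\section{The index theorem}

\subsection{The linearized flow}

Let $\varphi_t$ be the Hamiltonian flow on $T^*M$. The Levi-Civita connection and
the metric identify the tangent spaces of $T^*M$ with $T_xM\oplus T_xM$, and then
$\omega_{can}((\xi,\eta),(\xi',\eta'))=\langle\xi,\eta'\rangle-\langle\xi',\eta\rangle$.
Differentiating \eqref{eq:newton} along a family of solutions gives the equation
$A_x\xi=0$. Hence
\begin{equation}\label{eq:linflow}
  d\varphi_t(z_x(0))\,\bigl(\xi(0),\n_t\xi(0)\bigr)=\bigl(\xi(t),\n_t\xi(t)\bigr)
\end{equation}
for every solution $\xi$ of this differential equation on $[0,1]$. In particular,
$x$ is nondegenerate exactly when $1$ is not an eigenvalue of
$d\varphi_1(z_x(0))$, that is, when the orbit $z_x$ is nondegenerate.

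\subsection{Trivializations and Morse index}\label{subsec:frame}

For the rest of this section fix a nondegenerate $x$, and write $\sigma=\sigma(x)$
and $k=\Ind(x)$. Choose a smooth orthonormal frame $\phi(t):\R^n\to T_{x(t)}M$,
$t\in[0,1]$, with
$$
  \phi(1)=\phi(0)E,\qquad E=\diag\bigl((-1)^\sigma,1,\dots,1\bigr).
$$
Let $U(t)\in Sp(2n)$ act as the rotation $e^{\sigma\pi tJ_0}$ on the first
coordinate plane $(\xi^1,\eta_1)$ of $\R^{2n}$ and as the identity on the other
coordinates. Thus $U(1)=E\oplus E$.

In the frame $\phi$, the operators $\n_t$ and $A_x$ become
$$
  D=\p_t+P(t),\qquad A=-D^2-Q(t),
$$
with $P(t)$ skewsymmetric and $Q(t)$ symmetric. A smooth $\xi:[0,1]\to\R^n$
represents an element of the domain of $A_x$ if and only if
\begin{equation}\label{eq:bc}
  (\xi,D\xi)(0)=U(1)\,(\xi,D\xi)(1).
\end{equation}
Fix a number $c>\max_t\|Q(t)\|$. Then $A+c=D^*D+(c-Q)$ is positive, and its
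inverse is compact by Rellich's theorem. So $L^2$ has an orthonormal basis of
smooth eigenfunctions $e_j$ of $A$, with eigenvalues
\begin{equation}\label{eq:spectrum}
  -c<\alpha_1\le\dots\le\alpha_k<0<\alpha_{k+1}\le\cdots .
\end{equation}

\subsection{Conley-Zehnder index}

A continuous path $\gamma:[0,1]\to Sp(2n)$ is \emph{admissible} if $\gamma(0)=\1$
and $\gamma(1)$ fixes no nonzero vector. The Conley-Zehnder index \cite{CZ84}
assigns an integer to each such path. We use only the following standard
properties, see \cite[section 2.4]{Sa99}.

\begin{description}
  \item[Homotopy] $\CZ$ is constant along homotopies of admissible paths.
  \item[Sum] $\CZ(\gamma\oplus\gamma')=\CZ(\gamma)+\CZ(\gamma')$.
  \item[Signature] If $S$ is symmetric and invertible and $\|S\|<2\pi$, then
    $t\mapsto e^{-tJ_0S}$ is admissible and has index $-\frac12\sign S$.
\end{description}

For $\lambda\in\R$ let $\Psi_\lambda(t)$ be the fundamental solution of
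\begin{equation}\label{eq:jacobi}
  D\xi=\eta,\qquad D\eta=(\lambda-Q)\xi .
\end{equation}
This is the first order form of $(A+\lambda)\xi=0$. It has the Hamiltonian
$$
  h_\lambda=\tfrac12|\eta|^2-\langle P\xi,\eta\rangle
  +\tfrac12\langle(Q-\lambda)\xi,\xi\rangle .
$$
Put $\gamma_\lambda(t)=U(t)\Psi_\lambda(t)$. By \eqref{eq:linflow}, $\gamma_0$ is
the linearized flow along $z_x$ in the trivialization $(\phi\oplus\phi)U^{-1}$,
which closes up at $t=1$. So the definition in \cite{We02} reads as follows.

\begin{defn}\label{def:CZ}
  $\CZ(z_x):=\CZ(\gamma_0)$.
\end{defn}

The proof below works for every frame $\phi$ as above, so it also shows that this
number does not depend on $\phi$. We need one computation in the plane.

\begin{lem}\label{lem:shear}
  Let $T(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The path
  $\beta_m(t)=T(t)\left(\begin{smallmatrix}1&0\\-mt&1\end{smallmatrix}\right)$
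  has index $0$ if $m<0$ and index $-1$ if $m>0$.
\end{lem}

\begin{proof}
  Since $\det(\1-\beta_m(t))=mt^2$, the paths $t\mapsto\beta_m(\eps t)$,
  $0<\eps\le1$, are admissible and have the same index. For small $t$, taking the
  logarithm gives $\beta_m(t)=e^{-tJ_0S(t)}$, with $S(t)$ symmetric and continuous
  and $S(0)=J_0\dot\beta_m(0)=\diag(m,1)$. For small $\eps$, the path
  $e^{-\eps tJ_0S(\eps t)}$ is homotopic with fixed endpoints to
  $e^{-\eps tJ_0S(\eps)}$, by moving the argument of $S$ linearly from $\eps t$
  to $\eps$. By the signature property the index is $-\frac12\sign\diag(m,1)$.
\end{proof}

\subsection{Avoiding the crossings}

The next proposition is the main step.

\begin{prop}\label{prop:main}
  The paths $\gamma_0$ and $\gamma_c$ are admissible, and
  $\CZ(\gamma_0)=\CZ(\gamma_c)-k$.
\end{prop}

\begin{proof}
  For $\lambda\in[0,c]$ put
  $$
    b=\lambda(c-\lambda),\qquad m_j=\alpha_j+\lambda .
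  $$
  Add to $\R^{2n}$ symplectic planes with coordinates $(u_j,v_j)$, $j=1,\dots,k$.
  The quadratic Hamiltonian
  $h_\lambda+\sum_{j\le k}\bigl(\frac12m_ju_j^2-b\,u_j\langle e_j(t),\xi\rangle\bigr)$
  generates the linear system
  \begin{equation}\label{eq:big}
    \begin{aligned}
      D\xi&=\eta, &\qquad D\eta&=(\lambda-Q)\xi+b\textstyle\sum_{j\le k}u_je_j,\\
      \dot u_j&=0, & \dot v_j&=b\langle e_j,\xi\rangle-m_ju_j .
    \end{aligned}
  \end{equation}
  Let $\widehat\Psi_\lambda(t)\in Sp(2n+2k)$ be its fundamental solution, and set
  $$
    \Gamma_\lambda(t)=\bigl(U(t)\oplus T(t)\oplus\dots\oplus T(t)\bigr)\,
    \widehat\Psi_\lambda(t).
  $$
  This is continuous in $(\lambda,t)$. We claim that every $\Gamma_\lambda$ is
  admissible.

  Consider a solution of \eqref{eq:big} whose initial value is fixed by
  $\Gamma_\lambda(1)$. This means that $\xi$ satisfies \eqref{eq:bc} and that
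  $$
    u_j(0)=u_j(1)+v_j(1),\qquad v_j(0)=v_j(1).
  $$
  As $u_j$ is constant, $v_j(0)=v_j(1)=0$. The first line of \eqref{eq:big} says
  $(A+\lambda)\xi=-b\sum_{j\le k}u_je_j$. Take the $L^2$-product of this equation
  with $e_j$, and integrate the equation for $\dot v_j$ over $[0,1]$. In terms of
  the coefficients $\xi_j=\int_0^1\langle e_j,\xi\rangle\,dt$, the result is
  $$
    \begin{pmatrix} m_j&b\\ b&-m_j\end{pmatrix}
    \begin{pmatrix}\xi_j\\ u_j\end{pmatrix}=0\quad(j\le k),
    \qquad\qquad m_j\xi_j=0\quad(j>k).
  $$
  The determinant $-(m_j^2+b^2)$ is nonzero, because $b>0$ for $0<\lambda<c$, and
  $m_j\ne0$ for $\lambda\in\{0,c\}$ by \eqref{eq:spectrum}. For $j>k$ we have
  $m_j>0$. So all $\xi_j$ and $u_j$ vanish. Hence $\xi=0$ and $\eta=D\xi=0$, and
  the initial value is zero. This proves the claim.

  At $\lambda=0$ and $\lambda=c$ the coupling $b$ vanishes, and
  $$
    \Gamma_\lambda=\gamma_\lambda\oplus\beta_{m_1}\oplus\dots\oplus\beta_{m_k}.
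  $$
  In particular $\gamma_0$ and $\gamma_c$ are admissible. The numbers
  $m_1,\dots,m_k$ are negative at $\lambda=0$ and positive at $\lambda=c$. The sum
  and homotopy properties and lemma~\ref{lem:shear} now give
  \[
    \CZ(\gamma_0)=\CZ(\Gamma_0)=\CZ(\Gamma_c)=\CZ(\gamma_c)-k. \qedhere
  \]
\end{proof}

\subsection{Proof of the index theorem \ref{thm:index}}

\begin{proof}
  By proposition~\ref{prop:main} it suffices to show that $\CZ(\gamma_c)=\sigma$.
  Let $\Pi=\diag(1-\sigma,1,\dots,1)$. For $s\in[0,1]$ let $\Theta_s$ be the
  fundamental solution of the linear Hamiltonian system
  $$
    \begin{pmatrix}\dot\xi\\ \dot\eta\end{pmatrix}
    =\left[s\begin{pmatrix}-P&\1\\ c-Q&-P\end{pmatrix}
    +(1-s)\begin{pmatrix}0&\Pi\\ \Pi&0\end{pmatrix}\right]
    \begin{pmatrix}\xi\\ \eta\end{pmatrix}.
  $$
  Then $U\Theta_1=\gamma_c$. Since $P$ is skewsymmetric and $\Pi\ge0$, every
  nonzero solution with $s>0$ satisfies
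  $$
    \tfrac{d}{dt}\langle\xi,\eta\rangle
    \ge s|\eta|^2+s\langle(c-Q)\xi,\xi\rangle>0 .
  $$
  But $U(1)=E\oplus E$ preserves $\langle\xi,\eta\rangle$. So $U(1)\Theta_s(1)$
  fixes no nonzero vector, and $U\Theta_s$ is admissible for $s>0$.

  For $s=0$ the system splits into the $n$ coordinate planes, and
  $U(t)\Theta_0(t)=e^{-tJ_0S}$ for a diagonal matrix $S$. Indeed, on each plane we
  get $S=\diag(-1,1)$, except on the first plane when $\sigma=1$. There
  $\Theta_0=\1$, and the rotation $U$ gives $S=\diag(-\pi,-\pi)$. Thus $S$ is
  invertible, $\|S\|<2\pi$ and $\sign S=-2\sigma$. By the signature property
  $U\Theta_0$ is admissible of index $\sigma$, and by the homotopy property so is
  $\gamma_c$.
\end{proof}

\section{Transversality}

\subsection{Compactness}

Along a solution of \eqref{eq:newton} the speed $|\dot x|$ is Lipschitz in $t$ with
constant $\|\n V\|_\infty$. In particular the flow $\varphi_t$ exists for all time.

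\begin{lem}\label{lem:compact}
  Suppose that $V_\nu\to V$ in $C^\infty$, that $x_\nu\in\Crit^a(V_\nu)$, and that
  $0\ne\xi_\nu\in\ker A_{x_\nu}$. After rescaling the $\xi_\nu$ and passing to a
  subsequence, $(x_\nu,\xi_\nu)$ converges uniformly to a pair $(x,\xi)$ with
  $x\in\Crit^a(V)$ and $0\ne\xi\in\ker A_x$.
\end{lem}

\begin{proof}
  The action bound gives $\min_t|\dot x_\nu|^2\le2a+2\|V_\nu\|_\infty$, so the
  Lipschitz bound shows that $|\dot x_\nu(0)|$ is bounded. Rescale so that
  $|\xi_\nu(0)|^2+|\n_t\xi_\nu(0)|^2=1$. Then a subsequence of the initial data
  $(x_\nu,\dot x_\nu,\xi_\nu,\n_t\xi_\nu)(0)$ converges. Solutions of ordinary
  differential equations depend continuously on initial data and coefficients, so
  $x_\nu$ and $\xi_\nu$ converge in $C^1$ to solutions of the limit equations.
  Periodicity, the action bound and the normalization pass to the limit.
\end{proof}

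\subsection{Proof of the transversality theorem \ref{thm:transversality}}

\begin{proof}
  Lemma~\ref{lem:compact} shows that the complement of $\VMC^a_{reg}$ is closed.
  Since $\VMC_{reg}=\bigcap_{a\in\N}\VMC^a_{reg}$, part ii) follows from part i)
  and Baire's theorem. It remains to approximate a given $V$ by elements of
  $\VMC^a_{reg}$.

  Embed $M$ in some $\R^\ell$ and denote the Euclidean product by a dot. Let $F_N$
  be the space of trigonometric polynomials $S^1\to\R^\ell$ of degree at most $N$.
  For $f\in F_N$ put $V^f(t,q)=V(t,q)+f(t)\cdot q$.

  \smallskip
  {\sc Step 1.} \emph{There are $N$ and an open neighbourhood $W$ of $0$ in $F_N$
  such that, for $f\in W$ and $x\in\Crit^{a+1}(V^f)$, no nonzero $\xi\in\ker A_x$
  is orthogonal to $F_N$ in $L^2(S^1,\R^\ell)$.}

  Otherwise there is a counterexample $(f_N,x_N,\xi_N)$ for every $N$, with
  $f_N\in F_N$ so small that $V^{f_N}\to V$. Lemma~\ref{lem:compact} then produces
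  a nonzero limit $\xi:S^1\to\R^\ell$ all of whose Fourier coefficients vanish,
  which is absurd.

  \smallskip
  Let $O\subset T^*M\times W$ be the open set of pairs $(z,f)$ for which the
  trajectory $x$ of $V^f$ starting at $z$ has action less than $a+1$ on $[0,1]$.
  Let $Z\subset O$ be the subset where $z$ is fixed by the time one map
  $\varphi_1$ of $V^f$.

  \smallskip
  {\sc Step 2.} \emph{At each $(z,f)\in Z$ the following map is onto, where $\p_h$
  is the derivative with respect to $f$ in the direction $h$:}
  $$
    L:T_zT^*M\times F_N\to T_zT^*M,\qquad
    L(\zeta,h)=(d\varphi_1(z)-\1)\zeta+\p_h\varphi_1(z).
  $$

  Let $w$ be $\omega_{can}$-orthogonal to the image. Taking $h=0$ and using that
  $d\varphi_1(z)$ is symplectic, we find $d\varphi_1(z)w=w$. By \eqref{eq:linflow},
  $w=(\xi,\n_t\xi)(1)$ for some $\xi\in\ker A_x$. Next,
  $\p_h\varphi_1(z)=(\chi,\n_t\chi)(1)$, where $\chi=\p_hx$ satisfies
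  $\chi(0)=\n_t\chi(0)=0$. Differentiating \eqref{eq:newton} shows that $A_x\chi$
  is the gradient of $q\mapsto h(t)\cdot q$ along $x$. Integration by parts yields
  $$
    \int_0^1h\cdot\xi\,dt=\int_0^1\langle A_x\chi,\xi\rangle\,dt
    =\bigl(\langle\chi,\n_t\xi\rangle-\langle\n_t\chi,\xi\rangle\bigr)(1)
    =\omega_{can}(\p_h\varphi_1(z),w)=0
  $$
  for all $h\in F_N$. By Step 1, $\xi=0$, and so $w=0$.

  \smallskip
  {\sc Step 3.} By Step 2, $Z$ is a smooth finite dimensional manifold with tangent
  spaces $\ker L$. By Sard's theorem the projection $Z\to W$ has regular values $f$
  arbitrarily close to $0$. Take such an $f$ and any $(z,f)\in Z$. For every $h$
  there is a $\zeta$ with $L(\zeta,h)=0$, so $L$ and $d\varphi_1(z)-\1$ have the
  same image. Hence $d\varphi_1(z)-\1$ is invertible. Every element of
  $\Crit^a(V^f)$ comes from such a point $z$, and therefore $V^f\in\VMC^a_{reg}$.
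\end{proof}

\end{document}
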